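\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\proet}{\textnormal{pro\'et}}
\newcommand{\qC}{q\textnormal{-CRYS}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AX}{\mathbb{A}_{\mathrm{inf},X}}
\newcommand{\AY}{\mathbb{A}_{\mathrm{inf},Y}}
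\newcommand{\AO}{A\Omega_{\mathfrak{X}/\mathfrak{Y}}}
\newcommand{\RGA}{R\Gamma_{\Ainf}(\mathfrak{X}/\mathfrak{Y})}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Relative $\Ainf$-cohomology and the d\'ecalage\\ of cosimplicial $\delta$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gaisin--Koshikawa comparing relative $\Ainf$-cohomology with the $q$-crystalline pushforward, and remove its properness hypothesis. The proof rests on the observation that the d\'ecalage of a \v{C}ech complex of period rings is again a cosimplicial $\delta$-ring.
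\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main comparison theorem of Gaisin--Koshikawa \cite{GK}. Fix a complete algebraically closed nonarchimedean field $C$ over $\bQ_p$. Write $\cO$ for its ring of integers, $\fm^\flat$ for the maximal ideal of the tilt $\cO^\flat$, and $\mu=[\epsilon]-1$ for the usual element of $\Ainf=W(\cO^\flat)$. To a smooth formal $\cO$-scheme $\fX$ with generic fiber $X$, Bhatt--Morrow--Scholze \cite{BMS} attach a complex $A\Omega_{\fX}$ by pushing the period sheaf $\AX$ from $X_{\proet}$ down to $\fX$ and applying the d\'ecalage functor $L\eta_\mu$. Bhatt--Scholze \cite[Theorem 17.2]{BS} proved that it computes $q$-crystalline cohomology.

Now let $f\colon\fX\to\fY$ be a smooth morphism of flat $p$-adic formal $\cO$-schemes. Assume that both are of type (S)(b), that is, locally of the form $\Spf(R)$ with $R[1/p]$ strongly noetherian. Their generic fibers $X$ and $Y$ are then locally noetherian adic spaces. Gaisin--Koshikawa factor the map of pro-\'etale topoi through a fiber product of topoi,
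\[
X_{\proet}\xrightarrow{\ \nu_f\ }Y_{\proet}\times_{\fY_{\et}}\fX_{\et}\xrightarrow{\ \pi\ }Y_{\proet},
\]
and define
\[
\AO:=L\eta_\mu R\nu_{f*}\AX,\qquad \RGA:=R\pi_*\AO .
\]
The period ring of an affinoid perfectoid is a $q$-PD thickening. Evaluating on these thickenings and sheafifying gives a functor $\mu_{\proet}^{-1}$ from sheaves on the $q$-crystalline site of $\fY$ to sheaves on $Y_{\proet}$. Our main result is the following.

\begin{thm}[Comparison with the $q$-crystalline pushforward]\label{thm:main}
For $f$ as above, the category $D(Y_{\proet},W(\wh{\cO}^{+,\flat}_Y))$ contains a canonical, functorial and Frobenius-equivariant map
\begin{equation}\label{eq:main}
\mu_{\proet}^{-1}Rf_{\qC*}\cO_{\qC}\longrightarrow\RGA ,
\end{equation}
and $[\fm^\flat]$ annihilates every cohomology sheaf of its cone.
\end{thm}

For proper $f$ this is \cite[Theorem 1.2]{GK}, in the generality of Theorem 6.33 of loc.cit. We also obtain the comparison before pushing forward, which is \cite[Theorems 1.3 and 6.28]{GK}. Let $K^{\sh}$ be the sheafification of $q$-crystalline cohomology on the fiber product (cf.\ \S\ref{sec:qcrys}); it is denoted $\mu^{-1}q\Omega_{\fX/\fY}$ in \cite{GK}.

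\begin{thm}\label{thm:sheaf}
There is a canonical, functorial and Frobenius-equivariant map
\[
c\colon K^{\sh}\longrightarrow\AO
\]
in the derived category of $\pi^{-1}W(\wh{\cO}^{+,\flat}_Y)$-modules, and $W(\fm^\flat)$ annihilates every cohomology sheaf of its cone. When $\fY$ is locally of finite type over $\cO$, the map $c$ is an isomorphism.
\end{thm}

Let us recall how such results have been proved. It is formal that $q$-crystalline cohomology maps to the cohomology of $\AX$; the problem is to lift this map to $L\eta_\mu$. In \cite[\S17]{BS} and \cite{GK} one computes the source by the $q$-de Rham complex of the $q$-PD envelope attached to all units, and matches it with a colimit of Koszul complexes. The extensions to coefficients and to log schemes \cite{Ts,DDY} also pass through $q$-Higgs or $q$-de Rham complexes of envelopes. One can instead iterate the Frobenius as in \cite[\S9]{BMS2} (cf.\ \cite[\S8]{KY}), but this first produces only an almost map. The relative case needs considerably more: \cite{GK} establishes the Hodge--Tate and de Rham specializations of $\AO$, constructs an oriented product of topoi on the $q$-crystalline side, and proves a base change theorem for each of the two products.

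We replace these steps by two observations.
\begin{enumerate}[(a)]
\item Let $B^\bullet$ be the cosimplicial period ring of a perfectoid cover. Under the Dold--Kan correspondence, the subcomplex $\eta_\mu$ of its normalization corresponds to a cosimplicial \emph{$\delta$-subring} $E^\bullet\subset B^\bullet$, and this is a diagram in the $q$-crystalline site. The comparison map is evaluation on $E^\bullet$. It respects Frobenius, cup products and Bocksteins by construction, so it is enough to follow the coordinates through it.
\item In coordinates, the presheaf underlying $\AO$ is almost a finite complex of direct summands of the period ring of a perfectoid cover. Hence sheafification almost does not change its sections. This takes the place of both base change theorems, and it does not use properness.
\end{enumerate}

The other ingredients are known. From \cite{BS} we use the Hodge--Tate comparison for $q$-crystalline cohomology, and from \cite{Sch} almost purity; both are also inputs to \cite{GK}. The Koszul computations are adapted from \cite[\S\S7, 9]{BMS} and \cite[\S3]{CK}. The cover obtained from all units, and the idea of testing a comparison map against the Hodge--Tate isomorphism, come from \cite[\S12]{BMS} and \cite[\S17]{BS}. The presheaves on good objects come from \cite{GK}. Observation (a) is close in spirit to Holeman's description of prismatic cohomology by derived $\delta$-rings \cite{Ho}, which we do not need. No result of \cite{GK} is used. We do not compare our maps with the ones constructed there, and we leave open whether \eqref{eq:main} is an isomorphism.

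\section*{Outline}

Section \ref{sec:prelim} collects the definitions and the results we quote. Section \ref{sec:dec} proves the algebraic statement behind (a). Section \ref{sec:local} contains the computation in coordinates and (b). Theorems \ref{thm:main} and \ref{thm:sheaf} are proved in Section \ref{sec:comp}. Section \ref{sec:appl}, on which nothing else depends, deduces the \'etale comparison.

\section*{Additional notation}

Put $q=[\epsilon]$, where $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$, and $\xi=\mu/\varphi^{-1}(\mu)$, $\txi=\varphi(\xi)=[p]_q$. Then $\varphi(\mu)=\txi\mu$, and $\txi$ is congruent to $p$ modulo $\mu$ and to $\mu^{p-1}$ modulo $p$. The ideals $(p,\mu)$, $(p,\xi)$, $(p,\txi)$ have the same radical, and \emph{complete} means derived complete with respect to them. For a complex $M$, the quotient $M/a$ is derived. For a perfectoid $\cO$-algebra $S$ we write $\Ainf(S)=W(S^\flat)$, so that $\Ainf(S)/\xi=S$.

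A module, a sheaf or an element is \emph{almost zero} if $[\fm^\flat]$ kills it. Each element of $[\fm^\flat]$ is a product of two others, so almost zero modules form a Serre subcategory; it is closed under products. An \emph{almost isomorphism} is a map whose cone has almost zero cohomology. All sites are cut off at a sufficiently large cardinal.

\section{Preliminaries}\label{sec:prelim}

From now on $f\colon\fX\to\fY$ is as in Theorem \ref{thm:main}. In this section we express both sides of the comparison as sheafifications of explicit presheaves.

\subsection{The d\'ecalage functor}

For a $\mu$-torsion free complex $M$ in degrees $\geq0$, the subcomplex $\eta_\mu M$ is given by
\[
(\eta_\mu M)^n=\{y\in\mu^nM^n:\partial y\in\mu^{n+1}M^{n+1}\}.
\]
We use the following properties of the resulting functor $L\eta_\mu$ \cite[Lemma 6.4, Proposition 6.12, Lemma 6.14]{BMS}. There are natural isomorphisms
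\begin{equation}\label{eq:Heta}
H^n(L\eta_\mu M)\cong H^n(M)/H^n(M)[\mu].
\end{equation}
The reduction $(L\eta_\mu M)/\mu$ is naturally represented by $H^*(M/\mu)$ with the Bockstein differential. On presheaves, $L\eta_\mu$ commutes with evaluation at an object and with sheafification.

The next lemma is a form of \cite[Lemmas 3.17 and 3.18]{CK}, which go back to \cite{BMS,Bh}.

\begin{lem}\label{lem:almost}
Let $e\colon M'\to M$ be an almost isomorphism of derived $p$-complete complexes of $\Ainf$-modules.
\begin{enumerate}[(i)]
\item The cohomology of the cones of $e$ and of $L\eta_\mu e$ is killed by $W(\fm^\flat)$.
\item If $H^*(M'/\mu)$ has no nonzero almost zero element, then $L\eta_\mu e$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:Heta}, each cohomology module $H$ of either cone is almost zero and derived $p$-complete. Any map $\Ainf\to H$ therefore factors through the derived $p$-completion of $\Ainf/([\fm^\flat])$. This quotient is $p$-torsion free with reduction $\cO^\flat/\fm^\flat$, so its completion is $\Ainf/W(\fm^\flat)$.

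(ii) Let $Q$ be the cone of $e$. Since $H^*(Q/\mu)$ is almost zero, the connecting maps vanish, and
\[
0\to H^*(M'/\mu)\to H^*(M/\mu)\to H^*(Q/\mu)\to0
\]
is an exact sequence of Bockstein complexes. As $\mu\in W(\fm^\flat)$, we have $L\eta_\mu Q=0$ and $Q[1/\mu]=0$. So $L\eta_\mu e$ is an isomorphism both modulo $\mu$ and after inverting $\mu$.
\end{proof}

\subsection{The product of topoi and the object $\AO$}

The topos $Y_{\proet}\times_{\fY_{\et}}\fX_{\et}$ is defined by the following site $\cD$ \cite[Expos\'e XI, \S3]{ILO}. An object $Z=(W\to\fU\leftarrow\fV)$ consists of $W\in Y_{\proet}$, $\fU\in\fY_{\et}$ and $\fV\in\fX_{\et}$, a map $\fV\to\fU$ over $f$, and a map $W\to U$ over $Y$. Here $U$ and $V$ denote the generic fibers of $\fU$ and $\fV$. The topology is generated by
\begin{enumerate}[(a)]
\item coverings of $W$, with $\fU$ and $\fV$ fixed;
\item coverings of $\fV$, with $W$ and $\fU$ fixed;
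\item the maps $(W\to\fU'\leftarrow\fU'\times_{\fU}\fV)\to(W\to\fU\leftarrow\fV)$;
\item the maps $(W\times_UU'\to\fU'\leftarrow\fV)\to(W\to\fU\leftarrow\fV)$.
\end{enumerate}
The inverse image of $Z$ under $\nu_f$ is $X_Z:=W\times_UV$, and that of $W$ under $\pi$ is $Z_W:=(W\to\fY\leftarrow\fX)$.

The complex $\AX$ is the derived $p$-completion of $W(\wh{\cO}_X^{+,\flat})$. We quote the following from \cite[\S4 and Theorem 6.5]{Sch} and \cite[Lemma 5.6]{BMS}.

\begin{thm}[Almost purity]\label{thm:purity}
Affinoid perfectoids form a basis of the pro-\'etale site, and a pro-(finite \'etale) cover of an affinoid perfectoid is affinoid perfectoid. If $X'\in X_{\proet}$ is affinoid perfectoid, then $H^0(X',\AX)=\Ainf(\wh{\cO}^+_X(X'))$ and $H^i(X',\AX)$ is almost zero for $i>0$.
\end{thm}

By an affine object of $\fX_{\et}$ or $\fY_{\et}$ we always mean one whose ring is strongly noetherian after inverting $p$.

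\begin{defn}
An object $Z=(W\to\fU\leftarrow\fV)$ is \emph{small} if $W$ is affinoid perfectoid and $W\to U$ factors through the generic fiber of an affine open of $\fU$. We then put $S=\wh{\cO}^+_Y(W)$ and $A=\Ainf(S)$, and we have an induced map $\Spf(S)\to\fU$. A small object is \emph{good} if $\fU=\Spf(S_0)$ and $\fV=\Spf(R)$ are affine and there exists a \emph{framing}, that is, a $p$-completely \'etale $S_0$-algebra map $S_0\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle\to R$. We then put $T=R\wh{\otimes}_{S_0}S$.
\end{defn}

Every object is covered by good ones. Indeed, since $f$ is smooth, (b) reduces us to the case where $\fV$ is affine and framed over an affine open $\fU'\subset\fU$. Then (d) replaces $\fU$ by $\fU'$, and (a) makes $W$ affinoid perfectoid. So a complex of presheaves $F$ on good (or small) objects has a sheafification $F^{\sh}$ in the fiber product, which depends only on its restriction to good objects. For instance $Z\mapsto A$ sheafifies to $\pi^{-1}W(\wh{\cO}^{+,\flat}_Y)$, and
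\[
\AO=L^{\sh},\qquad\text{where}\quad L(Z):=L\eta_\mu R\Gamma(X_Z,\AX).
\]
The Frobenius of $L$ is induced by that of $\AX$ and the natural map $L\eta_{\varphi(\mu)}\to L\eta_\mu$.

\subsection{$q$-crystalline cohomology}\label{sec:qcrys}

We use the conventions of \cite[Definitions 6.1 and 6.4]{GK}. A \emph{$q$-PD pair} over $(\Ainf,(\xi))$ is a complete $\delta$-$\Ainf$-algebra $E$ with a complete ideal $J\ni\xi$ such that:
\begin{enumerate}[(1)]
\item $E$ is $\txi$-torsion free and $E/\txi$ has bounded $p$-power torsion;
\item for $y\in J$ one has $\varphi(y)\in\txi E$ and $\varphi(y)/\txi-\delta(y)\in J$;
\item the ring $E/\mu E$ is $p$-torsion free, of finite $(p,\txi)$-complete Tor amplitude over $E$;
\item $E/J$ is $p$-adically complete.
\end{enumerate}
Let $S$ be a $p$-torsion free perfectoid $\cO$-algebra, $A=\Ainf(S)$, and $\fZ$ a $p$-adic formal $S$-scheme. The site $\qC(\fZ/A)$ is the opposite of the category of $q$-PD pairs $(E,J)$ over $(A,(\xi))$ with an $S$-map $\Spf(E/J)\to\fZ$, with the \'etale topology. By flat descent, the sheaf $\cO_{\qC}\colon(E,J)\mapsto E$ has no higher cohomology on any object. Its cohomology is therefore
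\[
R\Gamma_q(\fZ/A)=R\varprojlim\nolimits_{(E,J)}E ,
\]
and this satisfies Zariski descent in $\fZ$.

If $\fZ=\Spf(T)$, the maps $T\to E/J\xrightarrow{\varphi}E/\txi$ define a ring map $\kappa\colon T\to H^0(R\Gamma_q(\fZ/A)/\txi)$. Let $\beta$ denote the Bockstein operator attached to $\txi$.

\begin{thm}[Hodge--Tate comparison; Bhatt--Scholze]\label{thm:HT}
If $T$ is $p$-completely smooth over $S$, then $R\Gamma_q(\fZ/A)$ is complete, and
\[
y\,dz_1\wedge\dots\wedge dz_n\longmapsto\kappa(y)\cup\beta\kappa(z_1)\cup\dots\cup\beta\kappa(z_n)
\]
defines a bijection from the continuous differentials $\Omega^n_{T/S}$ onto $H^n(R\Gamma_q(\fZ/A)/\txi)$.
\end{thm}

\begin{proof}
Let $T^{(1)}$ be the base change of $T$ along the isomorphism $\varphi\colon A/\xi\to A/\txi$. By \cite[Theorem 16.18]{BS} (16.17 in earlier versions), the functor $(E,J)\mapsto(E,(\txi))$ identifies the prismatic cohomology of $T^{(1)}$ over $(A,(\txi))$ with the $q$-crystalline cohomology of $T$. The assertion is then \cite[Theorem 4.11]{BS}. In loc.cit.\ the limit runs only over pairs with $E/J=T$, but it is the same limit. Indeed, by its universal property \cite[Lemma 16.10]{BS}, the $q$-PD envelope of \cite[Construction 16.13]{BS} is weakly initial in both categories and has the same self-coproducts in both.
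\end{proof}

For a small object $Z$ we put
\[
K(Z):=R\Gamma_q\big((\Spf(S)\times_{\fU}\fV)/A\big).
\]
The site in question is a localization of $\qC(\fX/\Ainf)$. Fix an injective resolution $\cI$ of the structure sheaf on the latter, and represent $K(Z)$ by the sections of $\cI$ over this localization. Then $K$ is a complex of presheaves of $A$-modules.

By definition, $\mu_{\proet}^{-1}F$ is the sheafification of $W\mapsto F(A,(\xi))$, where $W$ runs over the affinoid perfectoids with $Z_W$ small. Taking $F=f_{\qC*}\cI$ gives
\begin{equation}\label{eq:source}
\mu_{\proet}^{-1}Rf_{\qC*}\cO_{\qC}=\big(W\mapsto K(Z_W)\big)^{\sh}.
\end{equation}

\section{D\'ecalage of cosimplicial $\delta$-rings}\label{sec:dec}

This section is purely algebraic. Its main result is Proposition \ref{prop:key}.

\subsection{Transversal $\delta$-rings}

\begin{defn}
A $\delta$-$\Ainf$-algebra $B$ is \emph{transversal} if it is complete, $B$ is $p$-torsion free and $B/p$ is $\mu$-torsion free. We put $J_B:=\varphi^{-1}(\txi B)$.
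\end{defn}

If $T'$ is a $p$-torsion free perfectoid $\cO$-algebra, then $B=\Ainf(T')$ is transversal and $J_B=\xi B$.

\begin{lem}\label{lem:qPD}
If $B$ is transversal, then $(\mu,p)$ and $(\txi,p)$ are regular sequences on $B$, and $(B,J_B)$ is a $q$-PD pair.
\end{lem}

\begin{proof}
The sequences $(p,\mu)$ and $(p,\txi)$ are regular. They may be reversed, because a $p$-torsion free derived $p$-complete module is $p$-adically complete and separated. This gives (1) and (3). The ideal $J_B$ and the ring $B/J_B$ are the kernel and image of a map of complete modules $B\to\varphi_*(B/\txi)$, so they are complete. Moreover $B/J_B$ is $p$-torsion free, which gives (4).

For (2) (cf.\ \cite[\S16.1]{BS}), note that $\varphi(\txi)\equiv p$, and hence $\delta(\txi)\equiv1$, modulo $\txi$. If $\varphi(y)=\txi z$, then
\[
\varphi(z-\delta(y))=\varphi(z)-\delta(\txi z)=\varphi(z)(1-\delta(\txi))-\txi^p\delta(z)\in\txi B.\qedhere
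\]
\end{proof}

\subsection{The cosimplicial subring $E^\bullet$}

Let $M^\bullet$ be a cosimplicial module, with codegeneracies $s^j\colon M^n\to M^{n-1}$ for $0\le j<n$. Its normalization is the complex with terms $N^nM=\bigcap_j\ker(s^j)$. By the Dold--Kan theorem, $N$ is an exact equivalence onto complexes in degrees $\ge0$, and there are decompositions, natural in $M^\bullet$,
\begin{equation}\label{eq:DK}
M^n=\bigoplus_{I\subset\{0,\dots,n-1\}}M_I,\qquad M_I\cong N^{|I|}M,\qquad\ker(s^j)=\bigoplus_{I\ni j}M_I .
\end{equation}
This is the dual of the usual decomposition indexed by monotone surjections $\tau\colon[n]\to[k]$, with $I=\{j:\tau(j)<\tau(j+1)\}$.

\begin{prop}\label{prop:key}
Let $B^\bullet$ be a cosimplicial transversal $\delta$-$\Ainf$-algebra, and let $E^\bullet\subset B^\bullet$ be the cosimplicial submodule with $NE=\eta_\mu NB$. Then each $E^n$ is a transversal $\delta$-subalgebra of $B^n$, and $J_{E^n}=E^n\cap J_{B^n}$.
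\end{prop}

\begin{proof}
Since $N^nB$ is a direct summand of $B^n$, the complex $\eta_\mu NB$ is the largest subcomplex of $NB$ whose $n$th term lies in $\mu^nB^n$ for all $n$. So for a cosimplicial subgroup $F^\bullet\subset B^\bullet$,
\begin{equation}\label{eq:crit}
F^\bullet\subset E^\bullet\iff N^nF\subset\mu^nB^n\ \text{ for all }n.
\end{equation}
By exactness of $N$, this applies to the images of $\Ainf\to B^\bullet$ and of $\varphi\colon E^\bullet\to B^\bullet$, the latter because $\mu$ divides $\varphi(\mu)$. Thus $E^\bullet$ contains $1$ and is stable under $\varphi$.

We next treat products. On $E^n$ the surjection $s^j$ is isomorphic to the projection onto $\bigoplus_{I\not\ni j}E_I$. The kernel of $s^j\otimes s^j$ is therefore the sum of the $E_I\otimes E_{I'}$ with $j\in I\cup I'$, and
\[
N^n(E\otimes E)=\bigoplus_{I\cup I'=\{0,\dots,n-1\}}E_I\otimes E_{I'} .
\]
Naturality of \eqref{eq:DK} gives $E_I\subset\mu^{|I|}B^n$. As $|I|+|I'|\ge n$ in the sum above, multiplication maps $N^n(E\otimes E)$ into $\mu^nB^n$. By \eqref{eq:crit}, the image of $E^\bullet\otimes E^\bullet\to B^\bullet$ lies in $E^\bullet$.

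Finally, $N^nE$ is the kernel of
\[
(\mathrm{id},\partial)\colon N^nB\longrightarrow B^n/\mu^n\oplus B^{n+1}/\mu^{n+1}.
\]
The source and target are complete. On the target, $p$ and $\txi$ are injective, by Lemma \ref{lem:qPD} and the congruence $\txi\equiv p\bmod\mu$. It follows from \eqref{eq:DK} that $E^n$ is complete and that $B^n/E^n$ has no $p$-torsion and no $\txi$-torsion. The absence of $p$-torsion shows that $E^n$ is stable under $\delta$, since $p\delta(y)=\varphi(y)-y^p$. It also shows that $E^n/p\subset B^n/p$, so $E^n$ is transversal. The absence of $\txi$-torsion gives $E^n\cap\txi B^n=\txi E^n$, and hence $J_{E^n}=E^n\cap J_{B^n}$.
\end{proof}

\section{The local analysis of $\AO$}\label{sec:local}

Throughout this section $Z$ is a good object with a fixed framing $t=(t_1,\dots,t_d)$. We compute $L(Z)$ by a Koszul complex, and deduce that $L(Z)$ is almost $R\Gamma(Z,\AO)$.

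\subsection{The perfectoid cover and its period ring}\label{sec:cover}

Let $X_\infty\to X_Z$ be the cover obtained by extracting all $p$-power roots of the $t_i$. It is a torsor under $\Gamma=\bZ_p^d$. The generator $\sigma_i$ multiplies $t_i^{1/p^n}$ by $\zeta_{p^n}$ and fixes the roots of the other coordinates. Put $\Lambda=(\bZ[1/p]\cap[0,1))^d$.

\begin{lem}
The object $X_\infty$ is affinoid perfectoid, and $\wh{\cO}_X^+(X_\infty)$ is the ring
\[
T_\infty:=T\wh{\otimes}_{S\langle t^{\pm1}\rangle}S\langle t^{\pm1/p^\infty}\rangle=\wh{\bigoplus}_{a\in\Lambda}T\,t^a .
\]
\end{lem}

\begin{proof}
Write $W=\varprojlim\Spa(S_i,S_i^+)$ over $U$, and write $R$ as the completion of an \'etale $S_0[t^{\pm1}]$-algebra $R'$. Then $R'_n=R'[t^{1/p^n}]$ is smooth over $S_0$. Integral closure commutes with smooth base change \cite[Tag 03GG]{St}, so $S_i^+\otimes_{S_0}R'_n$ is integrally closed in $S_i\otimes_{S_0}R'_n$. Hence
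\[
X_\infty=\varprojlim\nolimits_{i,n}\Spa(S_i\otimes_{S_0}R'_n,\ S_i^+\otimes_{S_0}R'_n).
\]
Completing these Huber pairs does not change the plus rings modulo powers of $p$, so the $p$-completed colimit of the plus rings is $T_\infty$. It is $p$-completely \'etale over $S\langle t^{\pm1/p^\infty}\rangle$, and therefore $p$-torsion free and perfectoid.
\end{proof}

Let $B=\Ainf(T_\infty)$ and $x_i=[t_i^\flat]\in B$, so that $\sigma_i(x^a)=q^{a_i}x^a$. Let $P$ be the complete, $(p,\xi)$-completely \'etale $A\langle x^{\pm1}\rangle$-algebra with $P/\xi=T$. Maps out of an \'etale algebra lift uniquely. Hence $T\to T_\infty$ lifts to $P\to B$, the actions of $\Gamma$ and $\varphi$ on $A\langle x^{\pm1}\rangle$ extend to $P$ compatibly with this map, and $\Gamma$ acts trivially on $P/\mu$. We may thus define commuting operators
\[
\nabla_i:=(\sigma_i-1)/\mu\colon P\to P .
\]
There are two decompositions:
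\begin{equation}\label{eq:decomp}
B=\wh{\bigoplus}_{a\in\Lambda}P\,x^a,\qquad P=\bigoplus_{b\in\{0,\dots,p-1\}^d}\varphi(P)\,x^b .
\end{equation}
The first can be checked modulo $(p,\xi)$. The second holds for $A\langle x^{\pm1}\rangle$ because $\varphi$ is bijective on $A$. It passes to $P$ because the relative Frobenius of an \'etale map is an isomorphism. Note that $\varphi$ is injective on $P\subset B$, so it induces a bijection $T\to\varphi(P)/\txi$.

Let $B^\bullet_\square$ be the cosimplicial period ring of the \v{C}ech nerve of $X_\infty\to X_Z$. By \cite[Corollary 6.6]{Sch}, $B^n_\square$ is the ring of continuous maps $\Gamma^n\to B$, and $NB_\square$ is the complex of normalized continuous cochains. By Theorem \ref{thm:purity}, the \v{C}ech map $NB_\square\to R\Gamma(X_Z,\AX)$ is an almost isomorphism. So by Lemma \ref{lem:almost}(i), the induced map
\begin{equation}\label{eq:edge}
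e\colon\eta_\mu NB_\square\longrightarrow L(Z)
\end{equation}
has a cone whose cohomology is killed by $W(\fm^\flat)$.

\subsection{Continuous group cohomology}

The Koszul complex of $d$ commuting operators on a module $M$ has $n$th term $\bigoplus_IM\omega_I$, where $I=\{i_1<\dots<i_n\}\subset\{1,\dots,d\}$. The standard map from the Koszul resolution to the bar resolution of $\bZ^d$ induces
\[
\alt\colon NB_\square\to\Kos(B;\sigma-1),\qquad
u\mapsto\sum_I\sum_{w\in\mathfrak{S}_n}\sgn(w)\,u(\sigma_{i_{w(1)}},\dots,\sigma_{i_{w(n)}})\,\omega_I .
\]
This is a quasi-isomorphism. Indeed, $B=\varprojlim B/(p,\mu)^k$ is a limit of discrete $p$-power torsion modules, so its continuous $\bZ_p^d$-cohomology equals its $\bZ^d$-cohomology \cite[Lemma 7.3]{BMS}. Let $\pr\colon B\to P$ be the projection onto the summand $a=0$.

\begin{prop}\label{prop:koszul}
\begin{enumerate}[(i)]
\item The map $\rho\colon\eta_\mu NB_\square\to\Kos(P;\nabla)$ given in degree $n$ by $\mu^{-n}\pr\circ\alt$ is a quasi-isomorphism.
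\item $H^n(\Kos(P;\nabla)/\txi)=\bigoplus_{|I|=n}(\varphi(P)/\txi)\,\omega_I$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Division by $\mu^n$ in degree $n$ identifies $\eta_\mu\Kos(P;\sigma-1)$ with $\Kos(P;\nabla)$. Write $\ker(\pr)=M_1\oplus\dots\oplus M_d$, where $M_i$ is the completed sum of the $Px^a$ such that $a_i$ is the first nonzero entry of $a$. By \eqref{eq:Heta} it suffices to show that $\mu$ kills the cohomology of $\Kos(M_i;\sigma-1)$.

For such $a$, the element $q^{a_i}-1$ divides $\varphi^{-1}(\mu)$, so $\lambda=\mu/(q^{a_i}-1)$ lies in $\xi\Ainf$. On $Px^a\cong P$ the operator $\sigma_i-1$ is $(q^{a_i}-1)(1+q^{a_i}\lambda\nabla_i)$, and the second factor is invertible by completeness. The operators $\lambda(1+q^{a_i}\lambda\nabla_i)^{-1}$ assemble to an endomorphism $h$ of $M_i$ which commutes with every $\sigma_j$ and satisfies $(\sigma_i-1)h=\mu$. Since $\sigma_i-1$ is null-homotopic on the Koszul complex, so is $\mu$.

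(ii) For $y\in P$ we have
\[
\nabla_i(\varphi(y)x^b)=\big([b_i]_q\,\varphi(y)+q^{b_i}\txi\,\varphi(\nabla_iy)\big)x^b,\qquad [b_i]_q=\frac{q^{b_i}-1}{q-1}.
\]
So modulo $\txi$, the operator $\nabla_i$ acts on the summand $\varphi(P)x^b$ as the scalar $[b_i]_q$. This is zero if $b_i=0$ and a unit if $0<b_i<p$. The summands with $b\ne0$ are therefore acyclic, and the summand $b=0$ has zero differential.
\end{proof}

\subsection{Sections of $\AO$}

\begin{prop}\label{prop:sections}
The map $L(Z)\to R\Gamma(Z,\AO)$ is an almost isomorphism.
\end{prop}

\begin{proof}
Consider bounded below complexes of presheaves $F$ of $\Ainf$-modules on the good objects over $Z$. Call $F$ an \emph{almost sheaf} if $F(Z')\to R\Gamma(Z',F^{\sh})$ is an almost isomorphism for all $Z'$. This property passes to shifts, cones and direct summands. It holds if $F$ has almost zero cohomology, by the hypercohomology spectral sequence, so it is invariant under almost isomorphisms. It also holds if $F=R\Gamma(-,G)$ for a bounded below complex of sheaves $G$, because then $F^{\sh}=G$.

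Each good $Z'\to Z$ inherits a framing from $Z$. The associated objects $X'_\infty=X_{Z'}\times_{X_Z}X_\infty$, $B'$ and $P'$, and the maps $\pr$, $\rho$ and $e$, are functorial in $Z'$. The presheaf $Z'\mapsto R\Gamma(X'_\infty,\AX)$ is $R\Gamma(-,G)$, where $G$ is the derived direct image of $\AX|_{X_\infty}$. By Theorem \ref{thm:purity}, $Z'\mapsto B'$ is therefore an almost sheaf. Hence so is its direct summand $Z'\mapsto P'$, and so is the finite complex $Z'\mapsto\Kos(P';\nabla)$. The almost isomorphisms $\rho$ and $e$ connect the latter to $L$.
\end{proof}

\subsection{The finite type case}

The following refinement is needed only for the last sentence of Theorem \ref{thm:sheaf}.

\begin{prop}\label{prop:ft}
If $\fY$ is locally of finite type over $\cO$, then \eqref{eq:edge} is an isomorphism.
\end{prop}

\begin{proof}
Call a module \emph{clean} if it has no nonzero almost zero element. This property passes to submodules, extensions and products. By Lemma \ref{lem:almost}(ii) it suffices to show that $H^*(\Kos(B/\mu;\sigma-1))$ is clean.

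\emph{Step 1: $T_\infty/p$ is clean.} Write $X_\infty=\varprojlim X_j$ with $X_j$ affinoid and surjective transition maps, so that $T_\infty/p=\varinjlim\cO^+(X_j)/p$. Suppose that the class of $h\in\cO^+(X_j)$ is almost zero. By surjectivity, $|mh|\le|p|$ on $X_j$ for every $m$ in the maximal ideal of $\cO$. So $|h/p|\le1$ at all classical points. As $X_j$ is locally of finite type over $\Spa(C,\cO)$, this implies $h/p\in\cO^+(X_j)$, and the class of $h$ is zero.

\emph{Step 2: $P/\mu$ is clean.} The module $P/(p,\xi^2)$ is an extension of two copies of $T/p\subset T_\infty/p$. Since $\mu$ divides $\xi^2$ modulo $p$, it contains a copy of $P/(p,\mu)$, which is thus clean. The claim follows because $P/\mu$ is $p$-torsion free and $p$-adically separated.

\emph{Step 3.} By \eqref{eq:decomp}, $\Kos(B/\mu;\sigma-1)$ is the $p$-completed sum of the Koszul complexes $C_a$ of the scalars $q^{a_i}-1$ on $P/\mu$. The complex $C_0$ has zero differential. If $a\neq0$, one of these scalars, say $g$, divides $\mu$ and all the others. So $C_a$ is a finite sum of shifts of $g\colon P/\mu\to P/\mu$. The kernel and cokernel of this map are both isomorphic to $P/g\cong(\mu/g)P/\mu P$. Every $H^n(C_a)$ thus embeds in a finite sum of copies of $P/\mu$, and is clean, $p$-torsion free and $p$-complete. The cohomology of the completed sum is therefore the $p$-adic completion of $\bigoplus_aH^n(C_a)$. This embeds in $\prod_aH^n(C_a)$, so it is clean.
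\end{proof}

\section{Comparison with $q$-crystalline cohomology}\label{sec:comp}

We first construct the comparison map on good objects, without choosing coordinates. We then compute it in coordinates, and finally globalize.

\subsection{The comparison map}

For a good object $Z$, let $\wt{X}_Z\to X_Z$ be the $\prod_{s\in R^\times}\bZ_p(1)$-torsor which parametrizes a compatible system of $p$-power roots of every unit $s\in R^\times$. It is functorial in $Z$. Each framing gives a pro-(finite \'etale) cover $\wt{X}_Z\to X_\infty$, so the \v{C}ech nerve of $\wt{X}_Z\to X_Z$ consists of affinoid perfectoids. Let $B_Z^\bullet$ be its cosimplicial period ring. It is an $A$-algebra, and $B_Z^\bullet/\xi$ is a $T$-algebra.

Let $E_Z^\bullet\subset B_Z^\bullet$ and, given a framing, $E^\bullet_\square\subset B^\bullet_\square$ be the subrings of Proposition \ref{prop:key}. They are $A$-subalgebras. With the ideals $J$ of Lemma \ref{lem:qPD}, they are cosimplicial $q$-PD pairs over $(A,(\xi))$, and $E^\bullet/J\subset B^\bullet/\xi$ in both cases.

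\begin{lem}\label{lem:thick}
We have $P\subset E^0_\square$. The maps $T\to B^n_\square/\xi$ and $T\to B^n_Z/\xi$ land in $E^n_\square/J$ and $E^n_Z/J$.
\end{lem}

\begin{proof}
For $y\in P$, the cochain $\partial y\colon g\mapsto gy-y$ takes values in $\mu P$. Division by $\mu$ is continuous because $(p,\mu)$ is a regular sequence. So $\partial y\in\mu B^1_\square$, which means that $y\in E^0_\square$. Since $P/\xi=T$, this proves the second claim for $E^0_\square$. The remaining cases follow by applying coface maps and the map $E^\bullet_\square\to E^\bullet_Z$.
\end{proof}

\begin{cons}\label{cons:map}
By Lemma \ref{lem:thick}, $E_Z^\bullet$ is a diagram in the site $\qC(\Spf(T)/A)$, and this structure does not involve a framing. Restricting the limit that defines $K(Z)$ to this diagram, and then applying $L\eta_\mu$ to the \v{C}ech map, we obtain
\[
c_Z\colon K(Z)\longrightarrow NE_Z=\eta_\mu NB_Z\longrightarrow L\eta_\mu R\Gamma(X_Z,\AX)=L(Z).
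\]
On the level of complexes the first arrow is $K(Z)\to\Tot N\cI(E^\bullet_Z)\xleftarrow{\sim}NE_Z$, and the \v{C}ech map has the same description with an injective resolution of $\AX$. These maps are $A$-linear and strictly functorial in $Z$. So we have a map $K\to L$ in the derived category of presheaves of $A$-modules on good objects. We define
\[
c\colon K^{\sh}\to L^{\sh}=\AO
\]
to be its sheafification.

Both arrows commute with Frobenius, because the Frobenius of the $\delta$-ring $E_Z^\bullet$ and that of the complex $\eta_\mu NB_Z$ are both restricted from $B_Z^\bullet$. The formation of $\wt{X}_Z$, $B^\bullet_Z$ and $E_Z^\bullet$ is also functorial for maps $Z'\to Z$ lying over any commutative square from another morphism $f'$ to $f$. Hence $c$ is functorial in $f$.
\end{cons}

\subsection{Comparison with $\AO$}

Fix a framing of $Z$, and let $r\colon K(Z)\to NE_\square=\eta_\mu NB_\square$ be the restriction to the diagram $E^\bullet_\square$. The map $E^\bullet_\square\to E^\bullet_Z$ is a map of diagrams in the $q$-crystalline site, and it is induced by a refinement of covers of $X_Z$. Therefore
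\begin{equation}\label{eq:factor}
c_Z=e\circ r .
\end{equation}

\begin{prop}\label{prop:r}
The map $r$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Proposition \ref{prop:koszul}(i) and derived Nakayama, it suffices to show that $\rho r$ is a quasi-isomorphism modulo $\txi$. Being a restriction map, $r$ respects cup products and Bocksteins modulo $\txi$. If $y\in T$ has a lift $\tilde y\in P\subset E^0_\square$, then $r$ sends $\kappa(y)$ to the class of $\varphi(\tilde y)$. In particular $\beta\kappa(t_i)$ goes to the class of the cochain $u_i=\partial(x_i^p)/\txi\in N^1E_\square$. Since $q^p-1=\txi\mu$,
\[
u_i(\sigma_i)=\mu x_i^p,\qquad u_i(\sigma_j)=0\quad(j\ne i).
\]
For $I=\{i_1<\dots<i_n\}$, consider the cochain $u=\varphi(\tilde y)\cup u_{i_1}\cup\dots\cup u_{i_n}$. It vanishes on $(\sigma_{j_1},\dots,\sigma_{j_n})$ unless $j_k=i_k$ for all $k$, in which case its value is $\mu^n\varphi(\tilde y)x_{i_1}^p\cdots x_{i_n}^p$. Thus $\rho(u)=\varphi(\tilde yx_{i_1}\cdots x_{i_n})\omega_I$. So the composite of the bijection of Theorem \ref{thm:HT} with $\rho r$ is
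\[
\Omega^n_{T/S}\longrightarrow H^n(\Kos(P;\nabla)/\txi),\qquad
y\,\frac{dt_{i_1}}{t_{i_1}}\wedge\dots\wedge\frac{dt_{i_n}}{t_{i_n}}\longmapsto\varphi(\tilde y)\,\omega_I .
\]
This is bijective by Proposition \ref{prop:koszul}(ii), because $\varphi\colon T\to\varphi(P)/\txi$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sheaf}]
By \eqref{eq:factor} and Proposition \ref{prop:r}, the cone of $c_Z$ is isomorphic to the cone of \eqref{eq:edge}. Its cohomology is killed by $W(\fm^\flat)$, and it vanishes in the finite type case by Proposition \ref{prop:ft}. Both properties are preserved by sheafification.
\end{proof}

\subsection{Comparison with $\RGA$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On small objects consider the map of complexes of presheaves
\[
c'_Z\colon K(Z)\longrightarrow R\Gamma(Z,K^{\sh})\xrightarrow{\ c\ }R\Gamma(Z,\AO).
\]
For $Z=Z_W$ its target is $R\Gamma(W,\RGA)$. In view of \eqref{eq:source}, we define \eqref{eq:main} by sheafifying $c'_{Z_W}$ in $W$. It inherits linearity, functoriality and Frobenius equivariance from $c$. It now suffices to show that $c'_Z$ is an almost isomorphism for every small $Z=(W\to\fU\leftarrow\fV)$.

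If $Z$ is good, then $c'_Z$ is the composite of $c_Z$ with $L(Z)\to R\Gamma(Z,\AO)$. We have just seen that the first map is an almost isomorphism, and the second is one by Proposition \ref{prop:sections}.

In general, let $\fU'\subset\fU$ be an affine open over which $W$ lies, and replace $\fU$ and $\fV$ by $\fU'$ and $\fU'\times_{\fU}\fV$. This does not change $K(Z)$. It does not change $R\Gamma(Z,\AO)$ either, since the map in question is both a monomorphism and a covering of type (c). So we may assume that $\fU$ is affine.

The source and target of $c'_Z$ satisfy Zariski descent in $\fV$. Products of almost zero modules are almost zero. By the \v{C}ech spectral sequence, the claim for $\fV$ therefore follows from the claim for all finite intersections of the members of an open cover. If $\fV$ is separated, cover it by framed affine opens; their finite intersections are again affine and framed, so they give good objects. An arbitrary $\fV$ is covered by affine opens, whose finite intersections are separated.
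\end{proof}

\section{Application: comparison with $p$-adic \'etale cohomology}\label{sec:appl}

For completeness we deduce \cite[Theorems 1.1 and 1.4]{GK}. The argument here condenses that of \cite[\S3]{GK} and is not new. We write $(-)^\wedge$ for derived $p$-completion.

\begin{thm}
Suppose that $f$ is proper and that $\fY$ is locally of finite type over $\cO$. Put $\cH=Rf_{\eta,\proet*}\wh{\bZ}_p$. Then
\begin{align*}
(\mu_{\proet}^{-1}Rf_{\qC*}\cO_{\qC})^\wedge[\tfrac1\mu]&\cong\RGA^\wedge[\tfrac1\mu]\\
&\cong\RGA[\tfrac1\mu]\cong\cH\otimes^{\bL}_{\wh{\bZ}_p}\AY[\tfrac1\mu].
\end{align*}
\end{thm}

\begin{proof}
The completion of \eqref{eq:main} is an almost isomorphism on derived sections. So Lemma \ref{lem:almost}(i) gives the first isomorphism.

The natural map $\AO\to R\nu_{f*}\AX$ is multiplication by $\mu^n$ on $H^n$, in terms of \eqref{eq:Heta}. Its cone is thus bounded below, with each cohomology sheaf killed by a power of $\mu$. This property is preserved by $R\pi_*$ and by $(-)^\wedge$. So the second and third terms both equal $(Rf_{\eta,\proet*}\AX)[1/\mu]$.

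We claim that $\cH$ is locally a perfect complex of $\wh{\bZ}_p$-modules. Assume that $Y$ is a connected affinoid, with universal pro-(finite \'etale) cover $\wt Y$. Then $R\Gamma(\wt Y,\bF_p)=\bF_p$, and $\wh{\bZ}_p$ is derived $p$-complete \cite[Theorem 4.9, Proposition 8.2]{Sch}. The bounded complex $\cH/p$ has finite locally constant cohomology sheaves \cite[Theorem 10.5.1]{SW}, which become constant on $\wt Y$. Hence $M=R\Gamma(\wt Y,\cH)$ is derived $p$-complete and perfect modulo $p$, so it is perfect over $\bZ_p$. The map $M\otimes^{\bL}_{\bZ_p}\wh{\bZ}_p\to\cH|_{\wt Y}$ is an isomorphism modulo $p$, and therefore an isomorphism.

By Theorem \ref{thm:purity} and Lemma \ref{lem:almost}(i), $\AX$ and $\AY$ are complete. By the claim, so are both sides of
\[
\cH\otimes^{\bL}_{\wh{\bZ}_p}\AY\longrightarrow Rf_{\eta,\proet*}\AX .
\]
Modulo $(p,\xi)$ this is the map $Rf_{\eta*}\bF_p\otimes\cO^+_Y/p\to Rf_{\eta*}(\cO^+_X/p)$, which is an almost isomorphism by the relative primitive comparison theorem \cite[\S5]{Sch}. Passing to the limit, the displayed map is an almost isomorphism on derived sections. By Lemma \ref{lem:almost}(i) it becomes an isomorphism after inverting $\mu$.
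\end{proof}

\end{document}
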